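\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\kk}{\mathbb{K}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\bbP}{\mathbb{P}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\bE}{\overline{E}}
\newcommand{\bI}{\overline{I}}
\newcommand{\bW}{\overline{W}}
\newcommand{\bO}{\overline{\Omega}{}}
\newcommand{\sat}{\mathrm{sat}}
\DeclareMathOperator{\reg}{reg}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\PR}{PR}
\DeclareMathOperator{\MV}{MV}

\newtheorem{thm}{Theorem}[section]
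\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exm}[thm]{Example}
\newtheorem{ques}[thm]{Question}

\title{Extremal degrees of the Jacobian of a hyperplane arrangement}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
DiPasquale, Sidman, and Traves described the lowest degree of the saturated Jacobian ideal of an arrangement by weak perspective representations. They deduced that an irreducible line arrangement has maximal regularity exactly when it is not formal, and asked what happens in higher dimensions.

We answer this question. For any essential arrangement of $n$ hyperplanes in $\bbP^\ell$, over any field, we compute the last possible row of the Betti table of the module of logarithmic derivations, and of every module of logarithmic forms, from vanishing conditions indexed by circuits. In characteristic zero this identifies the highest possible degree of $J^{\sat}/J$ with a graded piece of a zonotopal algebra. Over $\C$, that piece is non-zero if and only if $-2+2/n$ is a root of the Bernstein--Sato polynomial. For every $\ell\ge3$, examples show that the matroid and the dimensions of the spaces of weak perspective representations do not decide any of these questions.
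\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Let $\A$ be an essential arrangement of $n$ hyperplanes in $\bbP^\ell$, with $\ell\ge2$. Write $J_\A$ for its Jacobian ideal and $D_0(\A)$ for its module of logarithmic derivations modulo the Euler derivation. The Castelnuovo--Mumford regularity of $D_0(\A)$ is at most $n-\ell$. This is due to Schenck~\cite{Sch03} for lines and to Saito~\cite{Sai19} in general, following Derksen and Sidman~\cite{DS04}. Bath~\cite{BathLCT} proved the corresponding bound for logarithmic forms (see also~\cite{Abe25}). Our purpose is to determine when these bounds are attained, and to compute the syzygies which attain them.

Our starting point is the work of DiPasquale, Sidman, and Traves~\cite{DST}, in characteristic zero. Their main theorem identifies the lowest possible graded piece of $J_\A^{\sat}/J_\A$, in degree $n-1$, with the space of non-trivial weak perspective representations of $\A$. For lines the module $J_\A^{\sat}/J_\A$ is self-dual, so the same space describes its highest degree and the extremal syzygies of $D_0(\A)$. It follows that an irreducible line arrangement has maximal regularity if and only if it is not formal. This explains Ziegler's pair~\cite{Zie89}, two arrangements of nine lines with the same matroid and different Betti tables. That duality is special to the plane, and \cite[Question~8.3]{DST} asks whether formality and maximal regularity are related when $\ell\ge3$.

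We answer this question by passing from linear functions to polynomials. A weak perspective representation is a linear function on the space $\cR$ of relations among the equations of $\A$. We consider polynomials in the coordinates $y_1,\dots,y_n$ of $\cR$ and in anticommuting variables $\xi_1,\dots,\xi_n$ with sum zero. To a circuit $C$ we attach the ideal $\fp_C=\langle y_j,\xi_j: j\notin C\rangle$. Then, over any field,
\begin{equation}\label{eq:intro}
b_{i,\,n-\ell+i}(D_0(\A))=\dim\Big(\bigcap_{C}\fp_C^{\,\ell+2-|C|}\Big)_{\deg_y=i,\ \deg_\xi=\ell-1-i}
\end{equation}
for every $i$ (Corollary~\ref{cor:derivations}). This is one case of our main result, Theorem~\ref{thm:main}, which treats logarithmic $p$-forms for all $p$. That theorem also sharpens Bath's bound: no minimal syzygy of the $p$-forms, of any order, has degree greater than $p$. We make no assumption of tameness, local freeness, or irreducibility. The closest earlier computations that we know of concern lines~\cite{DST}, generic arrangements~\cite{RT91,Yuz91}, and $1$-forms of graphic arrangements~\cite{AM26}.

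A second contribution concerns the Jacobian ideal in characteristic zero. The quotient $J_\A^{\sat}/J_\A$ vanishes above degree $2n-\ell-3$, and Theorem~\ref{thm:jacobian} gives
\begin{equation}\label{eq:introJ}
(J_\A^{\sat}/J_\A)_{2n-\ell-3}\cong\Big(\Sym\cR\big/\big\langle\rho_C^{\,|C|-2}\big\rangle\Big)_{\ell-1},
\end{equation}
where $\rho_C$ is the relation supported on the circuit $C$. The ideal on the right is the power ideal of Ardila and Postnikov~\cite{AP} for the Gale dual arrangement, with parameter $-3$. This is one step beyond the internal zonotopal algebra of Holtz and Ron~\cite{HR11}; see~\cite{CL26} for recent work on these algebras. We also show that any one of the non-zero classes of degree $n-1$ found in~\cite{DST} generates the whole space~\eqref{eq:introJ}.

Walther~\cite{Wal17} showed that the root $-2+2/n$ distinguishes the Bernstein--Sato polynomials of Ziegler's pair. Bath~\cite{BathBS} proved that an irreducible line arrangement has this root exactly when it is not formal, answering \cite[Question~8.8]{DST} for lines. Theorem~\ref{thm:BS} gives the criterion in every dimension: $-2+2/n$ is a root if and only if the space~\eqref{eq:introJ} is non-zero.

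The paper is arranged as follows. In Section~\ref{sec:circuits} we introduce the spaces in~\eqref{eq:intro}. Section~\ref{sec:forms} collects facts about logarithmic forms and local cohomology, and Section~\ref{sec:main} contains the main theorem. In Section~\ref{sec:formality} we deduce~\eqref{eq:intro} and identify the obstructions to $k$-formality of Brandt and Terao~\cite{BT94} with graded Betti numbers. Section~\ref{sec:jacobian} treats the Jacobian ideal and the Bernstein--Sato polynomial. In Section~\ref{sec:examples} we show that the planar equivalences become a chain of implications, each of which is strict for every $\ell\ge3$. We close with two questions.

\section{Circuits and perspective polynomials}\label{sec:circuits}

In this section we set up the linear algebra in which our results are expressed. Let $V$ be a vector space of dimension $r=\ell+1$ over a field $\kk$, which is arbitrary until Section~\ref{sec:jacobian}. Put $S=\Sym V^*$, with homogeneous maximal ideal $\m$. The arrangement $\A$ is given by pairwise non-proportional, non-zero forms $\alpha_1,\dots,\alpha_n$ spanning $V^*$, and $Q=\prod\alpha_j$. We allow any $r$ in Sections~\ref{sec:circuits}--\ref{sec:main}.

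The \emph{relation space} is $\cR=\{\rho\in\kk^n:\sum\rho_j\alpha_j=0\}$, with coordinate functions $y_1,\dots,y_n\in\cR^*$. A \emph{circuit} is a minimal subset $C\subseteq[n]$ indexing dependent forms. It supports a relation $\rho_C$, unique up to scale. Define
\[
\PR_k(\A)=\{\lambda\in\cR^*:\lambda(\rho_C)=0\text{ for all circuits with }|C|\le k\}.
\]
By \cite[Section~3]{DST}, this is the space of non-trivial weak perspective representations of $\A$ up to rank $k$. The function $\sum\lambda_jy_j$ corresponds to the forms $\alpha_j+\lambda_j\alpha_0$, for a general form $\alpha_0$. The arrangement is \emph{formal} if $\PR_3(\A)=0$. It is \emph{irreducible} if it is not a product of two arrangements of smaller rank.

Let $E$ be a vector space with basis $e_1,\dots,e_n$, and let $\bE\subset E$ be the span of the differences $e_j-e_k$. Write $\xi_1,\dots,\xi_n$ for the coordinate functions on $\bE$; their only relation is $\sum\xi_j=0$. For $B\subseteq[n]$, a subscript $B$ on $\cR$, $E$, or $\bE$ denotes the subspace of vectors supported in $B$. Set
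\[
G=\textstyle\bigwedge\bE^*\otimes\Sym\cR^*,\qquad G^{p,i}=\bigwedge^{p-i}\bE^*\otimes\Sym^i\cR^*,\qquad G^p=\bigoplus_iG^{p,i}.
\]
We call $p$ the \emph{weight}. For a circuit $C$, the ideal $\fp_C=\langle y_j,\xi_j:j\notin C\rangle$ of $G$ is generated by the linear forms that vanish on $\bE_C\oplus\kk\rho_C$. Powers of $\fp_C$ with exponent at most zero are the unit ideal.

\begin{defn}\label{def:P}
The space of \emph{perspective polynomials} of weight $p$ is
\[
\cP^p(\A)=G^p\cap\bigcap_{C\text{ a circuit}}\fp_C^{\,p+3-|C|}.
\]
It is the direct sum of the spaces $\cP^{p,i}(\A)=\cP^p(\A)\cap G^{p,i}$.
\end{defn}

\begin{exm}\label{ex:powers}
Only circuits with $|C|\le p+2$ impose conditions in weight $p$. Hence for $p\ge1$ and $\lambda\in\cR^*$, we have $\lambda^p\in\cP^p(\A)$ if and only if $\lambda\in\PR_{p+2}(\A)$. Since all circuits have at least three elements, we also have
\begin{equation}\label{eq:sym}
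\Sym^p\PR_{p+2}(\A)\subseteq\cP^{p,p}(\A).
\end{equation}
In weight one, $\cP^{1,1}(\A)=\PR_3(\A)$ and $\dim\cP^{1,0}(\A)=c(\A)-1$. Here $c(\A)$ counts the components of the graph on $[n]$ in which two indices are joined when they lie in a common circuit of size three.
\end{exm}

We will also use the dual description. Let $\Gamma\cR$ be the divided power algebra of $\cR$, with divided powers written $\rho^{(a)}$. In characteristic zero, $\Gamma\cR=\Sym\cR$ and $\rho^{(a)}=\rho^a/a!$. Put
\[
W=\textstyle\bigwedge E\otimes\Gamma\cR,\qquad\bW=\bigwedge\bE\otimes\Gamma\cR,
\]
bigraded in the same way as $G$, and define $W_B$ and $\bW_B$ using vectors supported in $B$. Let $\bI\subset\bW$ be the ideal generated by all elements of $\bW_C$ of weight at least $|C|-2$, as $C$ runs over the circuits. Set
\[
Z(\A)=\bW/\bI,\qquad I=\bI\,W.
\]

\begin{lem}\label{lem:dual}
The vector spaces $Z^{p,i}(\A)$ and $\cP^{p,i}(\A)$ are dual.
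\end{lem}
\begin{proof}
The spaces $\bW^{p,i}$ and $G^{p,i}$ are dual. Fix a circuit $C$, and extend bases of $\bE_C$ and $\cR_C$ to bases of $\bE$ and $\cR$. The ideal contributed by $C$ is spanned by the monomials of degree at least $|C|-2$ in the vectors from $\bE_C$ and $\cR_C$. Its annihilator in $G^p$ is spanned by the dual monomials of degree at least $p+3-|C|$ in the remaining variables. These span $G^p\cap\fp_C^{\,p+3-|C|}$.
\end{proof}

\begin{lem}\label{lem:degree}
If $n>r$, then $\cP^p(\A)=0$ and $Z^p(\A)=0$ for all $p\ge r-1$.
\end{lem}
\begin{proof}
Definition~\ref{def:P} makes sense for any list of $n$ vectors of rank $r$. We prove for all such lists with $\cR\ne0$, by induction on $n$, that $0\ne F\in\cP^p$ implies $p\le r-2$. A circuit with at most two elements forces $F=0$, so assume there are none.

If $\dim\cR=1$, there is a unique circuit $C$, and $y_j=0$ for $j\notin C$. So $\fp_C$ is generated by $n-|C|$ exterior variables. Hence $p+3-|C|\le n-|C|$, and $p\le n-3=r-2$.

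Suppose that $\dim\cR\ge2$, and choose $j$ with $y_j\ne0$. The deletion of $j$ has rank $r$, a non-zero relation space, and algebra $G/\langle y_j,\xi_j\rangle$. The image of $F$ is a perspective polynomial for the deletion. If this image is non-zero, we are done by induction.

So assume $F\in\langle y_j,\xi_j\rangle$, and consider the contraction, which is the list of images of the other vectors in $V^*/\kk\alpha_j$. It has rank $r-1$, relation space isomorphic to $\cR$, and algebra $G''=G/\langle\xi_j\rangle$. Each of its circuits has the form $C\setminus j$ for a circuit $C$ of the original list, and the associated ideal is the image of $\fp_C$. If the image of $F$ in $G''$ is non-zero, write this image as $y_jF''$. Otherwise write $F=\xi_jF''$. In either case $F''$ is a well-defined non-zero element of $G''$ of weight $p-1$.

Each of $y_j$ and $\xi_j$ lies in $\fp_C$ if and only if $j\notin C$. We may therefore choose free generators of $G$ which include $y_j$, $\xi_j$, and a generating set of $\fp_C$. Comparing monomials shows that $F''$ lies in the image of $\fp_C^{\,p+3-|C|}$ if $j\in C$, and in the image of $\fp_C^{\,p+2-|C|}$ if $j\notin C$. In both cases the exponent is $(p-1)+3-|C\setminus j|$. Thus $F''$ is a perspective polynomial for the contraction, and $p-1\le r-3$ by induction.
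\end{proof}

\section{Logarithmic forms and local cohomology}\label{sec:forms}

In this section we recall the modules we study and prove a lemma for comparing their Betti tables with those of simpler complexes. Let $\Omega_S$ be the algebra of polynomial differential forms. The module of \emph{logarithmic $p$-forms} is
\[
\Omega^p(\A)=\{\omega\in Q^{-1}\Omega^p_S: d\alpha_j\wedge\omega\in\alpha_jQ^{-1}\Omega_S^{p+1}\text{ for all }j\}.
\]
We give $dx$ degree one for $x\in V^*$, so that $\omega_j=d\alpha_j/\alpha_j$ has degree zero. We use the following standard facts; see \cite[Chapter~4]{OT92}. The sum $\Omega(\A)=\bigoplus_p\Omega^p(\A)$ is an algebra, closed under $d$ and under contraction $\iota$ with the Euler derivation $\theta_E$. The algebra of a product of arrangements is the tensor product of the algebras of the factors. Deleting the $j$th hyperplane does not change $\Omega(\A)[1/\alpha_j]$.

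If $r\ge2$, then $H^0_\m(\Omega^p(\A))=H^1_\m(\Omega^p(\A))=0$, because $\Omega^p(\A)$ is the kernel of a map from a free module to a module of positive depth.

Put $\bO(\A)=\ker\iota$. Since $\iota(\omega_1)=1$,
\begin{equation}\label{eq:split}
\Omega^p(\A)=\bO^p(\A)\oplus\big(\omega_1\wedge\bO^{p-1}(\A)\big),
\end{equation}
and $\iota$ maps the second summand isomorphically onto $\bO^{p-1}(\A)$. In particular $\bO^p(\A)=0$ for $p\ge r$, and $\bO^{r-1}(\A)\cong\Omega^r(\A)\cong S(n-r)$.

The module $D(\A)$ consists of the derivations $\theta$ of $S$ with $\theta(\alpha_j)\in\langle\alpha_j\rangle$ for all $j$, graded so that $\theta_E$ has degree one. The submodule $S\theta_E$ is a direct summand, and we put $D_0(\A)=D(\A)/S\theta_E$. Contracting a derivation with $Q^{-1}dx_0\wedge\dots\wedge dx_\ell$ identifies $D(\A)$ with $\Omega^\ell(\A)(\ell-n)$, and $S\theta_E$ with $\bO^\ell(\A)(\ell-n)$. Hence
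\begin{equation}\label{eq:D0}
D_0(\A)\cong\bO^{\ell-1}(\A)(\ell-n).
\end{equation}

For a bounded complex $P$ of finitely generated graded $S$-modules, write $\Tor_i(P)=H_i(P\otimes^{\mathbf L}_S\kk)$ and $b_{i,d}(P)=\dim\Tor_i(P)_d$, and let $H^q_\m(P)$ denote local hypercohomology. The number $b_{i,d}$ sits in row $d-i$ of the Betti table. Define
\[
\reg(P)=\max\{d-i:b_{i,d}(P)\ne0\},\qquad\tau(P)=\max\{d:b_{i,d}(P)\ne0\text{ for some }i\}.
\]
The next lemma is well known for modules (see~\cite{Tru99} for $\tau$).

\begin{lem}\label{lem:local}
Let $P$ be a bounded complex of finitely generated graded $S$-modules.
\begin{enumerate}
\item $\Tor_i(P)_d$ has a filtration whose factors are subquotients of the spaces $\bigwedge^{i+q}V^*\otimes H^q_\m(P)_{d-i-q}$.
\item $\reg(P)$ and $\tau(P)$ are the maxima of $d+q$ and of $d+r$, respectively, over all $(q,d)$ with $H^q_\m(P)_d\ne0$.
\item If $\tau(P)\le p$, then $H^q_\m(P)_{p-r}\cong\Tor_{r-q}(P)_p$.
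\end{enumerate}
\end{lem}
\begin{proof}
Tensor the \v{C}ech complex computing $H^\bullet_\m(P)$ with the Koszul resolution of $\kk$. The result computes $\Tor(P)$, and filtering by Koszul degree gives (1). By (1), $\reg(P)$ and $\tau(P)$ are at most the maxima in (2).

If $F$ is the minimal free resolution of $P$, then $H^q_\m(P)=H_{r-q}(H^r_\m(F))$. The module $H^r_\m(S(-d))$ vanishes above degree $d-r$ and is one-dimensional in that degree. This gives the opposite inequalities. It also gives (3), since by minimality the differential of $H^r_\m(F)$ is zero in degree $p-r$.
\end{proof}

\begin{lem}\label{lem:compare}
Let $P$ be as above, concentrated in non-negative homological degrees. Let $M$ be a finitely generated graded module with $H^0_\m(M)=H^1_\m(M)=0$, and let $P\to M$ be a map whose cone has homology of finite length. Then $\reg(M)\le\reg(P)$ and $\tau(M)\le\tau(P)$. Moreover $\Tor_i(P)_d\to\Tor_i(M)_d$ is bijective whenever $d-i\ge\tau(P)-r+2$.
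\end{lem}
\begin{proof}
Let $K$ be the cone. Then $H^q_\m(K)=H_{-q}(K)$, which vanishes for $q>0$. The long exact sequence gives
\[
H^q_\m(M)\cong H^q_\m(P)\ \text{ for }q\ge2,\qquad H^q_\m(K)\cong H^{q+1}_\m(P)\ \text{ for }q\le0.
\]
The first isomorphism and Lemma~\ref{lem:local}(2) give the two inequalities. By the second, every $H^q_\m(K)$ vanishes above degree $\tau(P)-r$. Since only $q\le0$ occurs, $\reg(K)\le\tau(P)-r$. So $\Tor_i(K)_d=\Tor_{i+1}(K)_d=0$ in the stated range.
\end{proof}

We will apply this lemma to complexes of Mayer--Vietoris type. Suppose we are given a complex $M_B$ for each $B\subseteq[n]$, with compatible maps $M_{B'}\to M_B$ for $B'\subseteq B$. For subsets $B_1,\dots,B_t$, let $\MV(M)$ be the total complex of
\[
\cdots\to\bigoplus_{a<b}M_{B_a\cap B_b}\to\bigoplus_aM_{B_a},
\]
with the usual alternating signs. The cone of $\MV(M)\to M_{[n]}$ is the total complex of a $t$-dimensional cube. It is acyclic if, for some $a$, all the edges $M_{B\cap B_a}\to M_B$ in direction $a$ are quasi-isomorphisms.

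\section{The last row of the Betti table}\label{sec:main}

In this section we show that $Z(\A)$ is row zero of the Betti table of $\bO(\A)$. We begin by constructing a map between them.

Let $L=S\otimes W$, where $W^{p,i}$ has weight $p$, homological degree $i$, and internal degree $i$. Signs in products are determined by the exterior degree $p-i$. We make $L$ a differential graded (dg) $S$-algebra by
\[
\partial e_j=0,\qquad\partial\rho^{(a)}=\Big(\sum_j\rho_j\alpha_je_j\Big)\rho^{(a-1)}\quad\text{for }\rho\in\cR.
\]
Its weight $p$ part $L^p$ is a linear complex of free modules. The complex $L^1$ is the affine form of Dolgachev's Steiner presentation~\cite{Dol07}, and the $L^p$ are its exterior powers, of the kind used for generic arrangements by Rose and Terao~\cite{RT91}.

Place $\Omega^p(\A)$ in weight $p$ and homological degree zero. Since $\sum\rho_j\alpha_j\omega_j=\sum\rho_j\,d\alpha_j=0$, there is a map of dg algebras $L\to\Omega(\A)$ with $e_j\mapsto\omega_j$ and $\rho^{(a)}\mapsto0$ for $a>0$. As $\partial L\subseteq\m L$, it induces maps
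\[
\phi:W^{p,i}\to\Tor_i(\Omega^p(\A))_i.
\]
Because $\sum\rho_j\alpha_j=0$, the subalgebra $S\otimes\bW$ is a subcomplex of $L$, and it maps into $\bO(\A)$. So $\phi$ is compatible with~\eqref{eq:split} and with the decompositions $W=\bW\oplus e_1\bW$ and $I=\bI\oplus e_1\bI$.

\begin{thm}\label{thm:main}
Let $\A$ be an essential arrangement over any field. For all $p$ and $i$:
\begin{enumerate}
\item $b_{i,d}(\bO^p(\A))=0$ if $d>\min\{i,p\}$;
\item $\phi$ induces an isomorphism $Z^{p,i}(\A)\to\Tor_i(\bO^p(\A))_i$. In particular,
\[
b_{i,i}(\bO^p(\A))=\dim\cP^{p,i}(\A).
\]
\end{enumerate}
\end{thm}

By the decompositions above, the theorem is equivalent to the same statement with $\Omega(\A)$ and $W/I$ in place of $\bO(\A)$ and $Z(\A)$. As in~\cite{DS04}, we compare $\A$ with its deletions. To obtain an exact answer we use all subarrangements at once.

For $B\subseteq[n]$, let $S_B\subseteq S$ be the subring generated by the $\alpha_j$ with $j\in B$. These forms define an essential arrangement $\A_B$ over $S_B$. Put $\Omega_B=S\otimes_{S_B}\Omega(\A_B)$, a subalgebra of $\Omega(\A)$, with $\Omega_\emptyset=S$. By flatness it has the same Tor groups as $\Omega(\A_B)$. Put $L_B=S\otimes W_B$, and let $\phi_B$ and $I_B\subset W_B$ be the map and the ideal belonging to $\A_B$. Finally, define
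\[
M_B=\Omega_B\otimes_{L_B}L.
\]
These complexes are functorial in $B$, with $M_\emptyset=L$ and $M_{[n]}=\Omega(\A)$. Each weight space $M_B^p$ is a bounded complex of finitely generated modules.

\begin{lem}\label{lem:models}
Let $B\subseteq[n]$.
\begin{enumerate}
\item The map $M_{B\setminus j}\to M_B$ is a quasi-isomorphism after inverting $\alpha_j$.
\item $\Tor(M_B)\cong\Tor(\Omega_B)\otimes_{W_B}W$, and the map $W\to\Tor(M_B)$ induced by $L\to M_B$ is $\phi_B\otimes1$.
\end{enumerate}
\end{lem}
\begin{proof}
Choose a complement $\cR'$ to $\cR_B$ in $\cR$. Then $W=W_B\otimes W'$, where $W'=\bigwedge E_{[n]\setminus B}\otimes\Gamma\cR'$. Filter $L$ by degree in $\Gamma\cR'$. The factors are direct sums of shifts of the dg module $L_B$, and the filtration is finite in each weight. Hence $-\otimes_{L_B}L$ preserves quasi-isomorphisms.

For (1), we may assume $j\in B$. Put $B'=B\setminus j$. By the first paragraph it is enough to treat the map
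\begin{equation}\label{eq:onestep}
\Omega_{B'}\otimes_{L_{B'}}L_B\to\Omega_B.
\end{equation}
If $\alpha_j\notin S_{B'}$, then $L_B=L_{B'}\otimes\bigwedge(e_j)$ and $\Omega_B=\Omega_{B'}\otimes\bigwedge(\omega_j)$, so \eqref{eq:onestep} is an isomorphism. Otherwise choose $\rho\in\cR_B$ with $\rho_j=1$, and put $u=\partial\rho$. The coefficient of $e_j$ in $u$ is $\alpha_j$, so we may use $u$ as a generator in place of $e_j$ once $\alpha_j$ is inverted:
\[
L_B[1/\alpha_j]=L_{B'}[1/\alpha_j]\otimes_\kk\big(\textstyle\bigwedge(u)\otimes\Gamma(\rho)\big).
\]
The last factor has homology $\kk$, since $\partial\rho^{(a)}=u\rho^{(a-1)}$. Also $\Omega_{B'}[1/\alpha_j]=\Omega_B[1/\alpha_j]$. This proves (1).

For (2), extend $L_B\to\Omega_B$ to a quasi-isomorphism $F\to\Omega_B$ of dg $L_B$-modules by successively adjoining homogeneous free generators, first to make the map surjective and then to kill cycles. Then $F$ is an $S$-free resolution of $\Omega_B$, and $F\otimes_{L_B}L$ is an $S$-free resolution of $M_B$. Modulo $\m$, the latter complex is
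\[
(F/\m F)\otimes_{W_B}W=(F/\m F)\otimes_\kk W'.
\]
Since $\partial L\subseteq\m L$, the differential acts only on the first factor. Taking homology gives (2).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We use induction on $n$. If $n=r$, there are no circuits and $L\to\Omega(\A)$ is an isomorphism, so the theorem holds. Assume $n>r$, which forces $r\ge2$.

Let $B$ be a proper subset of $[n]$. The theorem holds for $\A_B$. Every bihomogeneous element of $W$ has internal degree equal to its homological degree and at most its weight. So Lemma~\ref{lem:models}(2) gives
\begin{equation}\label{eq:induct}
\Tor_i(M^p_B)_d=0\ \text{ for }d>\min\{i,p\},\qquad\Tor_i(M_B^p)_i=(W/I_BW)^{p,i}.
\end{equation}

Form $P=\MV(M^p)$ for the subsets $B_j=[n]\setminus j$, where $1\le j\le n$. By Lemma~\ref{lem:models}(1), the cone of $P\to\Omega^p(\A)$ becomes acyclic after inverting any $\alpha_j$. The $\alpha_j$ generate $\m$, so the homology of the cone has finite length.

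For each $d$ there is a spectral sequence
\[
E^1_{s,t}=\bigoplus_{|B|=n-1-s}\Tor_t(M_B^p)_d\ \Longrightarrow\ \Tor_{s+t}(P)_d,\qquad s\ge0.
\]
By~\eqref{eq:induct}, its terms vanish unless $d\le\min\{t,p\}$. Hence $\reg(P)\le0$ and $\tau(P)\le p$. Lemma~\ref{lem:compare} now proves (1).

Take $d=i$. All terms with $t<i$ vanish, so $\Tor_i(P)_i=E^2_{0,i}$. By~\eqref{eq:induct}, this is the part of bidegree $(p,i)$ of
\[
\coker\Big(\bigoplus_{j<k}W/I_{B_j\cap B_k}W\to\bigoplus_jW/I_{B_j}W\Big)=W\Big/\sum_jI_{B_j}W.
\]
Suppose that $p\le r-2$. Then $\Tor_i(P)_i\to\Tor_i(\Omega^p(\A))_i$ is bijective by Lemma~\ref{lem:compare}. A circuit contributing to $I$ in weight $p$ has at most $p+2\le r<n$ elements, so it lies in some $B_j$. Therefore $\phi$ induces an isomorphism $(W/I)^{p,i}\to\Tor_i(\Omega^p(\A))_i$. Passing to the first summand in~\eqref{eq:split} gives (2).

If $p\ge r-1$, then $Z^p(\A)=0$ by Lemma~\ref{lem:degree}. The module $\bO^p(\A)$ is either zero or free on one generator of degree $r-n<0$. So both sides of (2) vanish.
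\end{proof}

\section{Extremal syzygies and formality}\label{sec:formality}

From now on $\ell\ge2$. In this section we read off the two extreme cases of Theorem~\ref{thm:main}, namely $p=\ell-1$ and $p=1$.

\begin{cor}\label{cor:derivations}
Over any field, $\reg(D_0(\A))\le n-\ell$ and
\[
b_{i,\,n-\ell+i}(D_0(\A))=\dim\cP^{\ell-1,i}(\A)\quad\text{for all }i.
\]
Thus $\reg(D_0(\A))=n-\ell$ if and only if $\A$ has a non-zero perspective polynomial of weight $\ell-1$.
\end{cor}
\begin{proof}
Combine Theorem~\ref{thm:main} with~\eqref{eq:D0}.
\end{proof}

For $\ell=2$ we obtain $b_{1,n-1}(D_0(\A))=\dim\PR_3(\A)$, which extends \cite[Corollary~7.2]{DST} to all characteristics, and $b_{0,n-2}(D_0(\A))=c(\A)-1$. The planar characterization of formality, \cite[Corollary~7.8]{DST}, holds in every dimension once derivations are replaced by $1$-forms.

\begin{cor}\label{cor:formal}
The following are equivalent:
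\begin{enumerate}
\item $\A$ is irreducible and formal;
\item $\reg(\bO^p(\A))<0$ for $1\le p\le\ell$;
\item $\reg(\bO^1(\A))<0$.
\end{enumerate}
In particular, an irreducible formal arrangement has $\reg(D_0(\A))\le n-\ell-1$.
\end{cor}
\begin{proof}
Assume (1). By formality $\cR=\bigoplus_B\cR_B$, where $B$ runs over the components of the graph in Example~\ref{ex:powers}. So $\A$ is the product of the $\A_B$, and irreducibility gives $c(\A)=1$. Thus $\bE$ and $\cR$ are spanned by the subspaces $\bE_C$ and $\cR_C$ with $|C|=3$. It follows that $Z(\A)$ vanishes in positive weight, which gives (2). Clearly (2) implies (3).

If (3) holds, then $\cP^1(\A)=0$, so $\A$ is formal and $c(\A)=1$. Every circuit of a product lies in one factor, so $\A$ is irreducible.
\end{proof}

By Theorem~\ref{thm:main}(1), all minimal syzygies of $\Omega^1(\A)$ have degree at most one. Lemma~\ref{lem:compare} lets us find those of degree exactly one. We regard flats as closed subsets of $[n]$. For a flat $X$, define a complex $\cB(X)$ by $\cB_0(X)=V^*$, $\cB_1(X)=\bigoplus_{j\in X}\kk\alpha_j$, and
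\[
\cB_k(X)=\bigoplus_{\substack{Y\subseteq X\text{ a flat}\\ \rank Y=k}}\ker\big(\cB_{k-1}(Y)\to\cB_{k-2}(Y)\big)\qquad(k\ge2).
\]
The differentials are sums of inclusions. This is the complex of Brandt and Terao~\cite{BT94}, and $\A$ is \emph{$k$-formal} if $H_i(\cB([n]))=0$ for $1\le i\le k-1$; see~\cite{Toh07}.

\begin{thm}\label{thm:BT}
For every $i$, $\Tor_i(\Omega^1(\A))_1\cong H_i(\cB([n]))$. Thus $\A$ is $k$-formal if and only if $b_{i,1}(\Omega^1(\A))=0$ for $1\le i\le k-1$.
\end{thm}
\begin{proof}
For a flat $X$, let $\Omega^1[X]\cong\Omega_X^1\oplus S(-1)^{r-\rank X}$ be the module of $1$-forms on $V$ that are logarithmic along the hyperplanes of $X$. Let $\cT(X)$ be the degree one part of its Koszul complex, so that $H_i(\cT(X))=\Tor_i(\Omega^1[X])_1$. By induction on the rank, we construct quasi-isomorphisms $\cB(X)\to\cT(X)$ compatible with inclusions of flats. In ranks zero and one, send $x\in V^*$ to $dx$ and $\alpha_j\in\cB_1$ to $\omega_j\otimes\alpha_j$. Here $\Omega^1[X]$ is free, and both complexes have homology only in degree zero, equal to $V^*$ or $V^*/\kk\alpha_j$.

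Let $X$ have rank $k\ge2$. Form Mayer--Vietoris complexes for the flats $X_1,\dots,X_t$ of rank $k-1$ in $X$. We claim that $\MV(\cT)\to\cT(X)$ is bijective on $H_i$ for $i\le k-2$, and that $H_i(\cT(X))=0$ for $i\ge k-1$.

After splitting off the common summand $S(-1)^{r-k}$ and descending to $S_X$, we may assume $k=r$. Given a prime $\fq\ne\m$, choose $X_a$ containing $\{j:\alpha_j\in\fq\}$. Then $\Omega^1[Y\cap X_a]_\fq=\Omega^1[Y]_\fq$ for every flat $Y$. So Lemma~\ref{lem:compare} applies to $\MV(\Omega^1[\,\cdot\,])\to\Omega^1[X]$, and the source has $\tau\le1$ by Theorem~\ref{thm:main}. This gives the first part of the claim. The second holds because $\Omega^1[X]$ has depth at least two.

The maps already constructed define a map $\cB_{<k}(X)\to\cT(X)$ and a quasi-isomorphism $\MV(\cB)\to\MV(\cT)$. The natural map $\MV(\cB)\to\cB_{<k}(X)$ is also a quasi-isomorphism: the summand indexed by a flat $Y\subsetneq X$ occurs in $\MV(\cB)$ tensored with the chain complex of the non-empty simplex $\{a:Y\subseteq X_a\}$. By the claim, $\cB_{<k}(X)\to\cT(X)$ is bijective on $H_i$ for $i\le k-2$. It extends to $\cB_k(X)$, the space of cycles in $\cB_{k-1}(X)$, because $H_{k-1}(\cT(X))=0$. Both $\cB(X)$ and $\cT(X)$ are exact in degrees $i\ge k-1$, so the extension is a quasi-isomorphism.
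\end{proof}

This refines the theorem of~\cite{BT94} that free arrangements are $k$-formal for all $k$. For example, the same conclusion holds for every formal arrangement whose module $\Omega^1(\A)$ has projective dimension at most one.

\section{The Jacobian ideal and the Bernstein--Sato polynomial}\label{sec:jacobian}

In this section $\kk$ has characteristic zero. We give two interpretations of the space
\[
Z^{\mathrm{top}}(\A):=Z^{\ell-1,\ell-1}(\A)=\Big(\Sym\cR\big/\big\langle\rho_C^{\,|C|-2}:C\text{ a circuit}\big\rangle\Big)_{\ell-1}.
\]
Both rest on the following consequence of the main theorem.

\begin{lem}\label{lem:minus2}
We have $H^q_\m(\bO^p(\A))_d=0$ for all $d\ge-2$, except that
\[
H^2_\m(\bO^{\ell-1}(\A))_{-2}\cong Z^{\mathrm{top}}(\A).
\]
\end{lem}
\begin{proof}
By Theorem~\ref{thm:main}(1) and Lemma~\ref{lem:local}(2), a non-zero group has $d\le\min\{-q,p-r\}$. It also has $q\ge2$. So $d\ge-2$ forces $d=-2$, $q=2$, and $p\ge r-2$. For $p\ge r-1$ the module $\bO^p(\A)$ is free or zero, and its $H^2_\m$ vanishes since $r\ge3$. For $p=r-2=\ell-1$, apply Lemma~\ref{lem:local}(3) and Theorem~\ref{thm:main}(2).
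\end{proof}

Let $J_\A$ be the ideal generated by the partial derivatives of $Q$, and let $J_\A^{\sat}$ be its saturation with respect to $\m$. Consider the module (compare~\cite{DSt})
\[
N(\A)=\coker\Big(S\otimes V\to\bigoplus_jS/\langle\alpha_j\rangle\Big)=(S\otimes\cR^*)/\langle\alpha_1y_1,\dots,\alpha_ny_n\rangle,
\]
where $v\in V$ maps to $(\alpha_j(v))_j$. Sending $\theta$ to $(\theta(\alpha_j)/\alpha_j)_j$ gives an exact sequence
\begin{equation}\label{eq:N}
0\to D(\A)\to S(-1)^n\to S\otimes\cR^*\to N(\A)\to0.
\end{equation}
Let $\mathbb I=\langle Q/\alpha_1,\dots,Q/\alpha_n\rangle$. Since $Q\in J_\A$, the rule $y_j\mapsto Q/\alpha_j$ defines a surjection $N(\A)\to(\mathbb I/J_\A)(n-1)$. It is injective, because $\sum g_jQ/\alpha_j=\theta(Q)$ implies $g_j\equiv\theta(\alpha_j)$ modulo $\alpha_j$. By \cite[Section~6]{DST} we have $J_\A^{\sat}\subseteq\mathbb I$, so
\begin{equation}\label{eq:satN}
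(J^{\sat}_\A/J_\A)(n-1)\cong H^0_\m(N(\A)).
\end{equation}
In this notation, \cite[Theorem~6.2 and Corollary~6.3]{DST} give $H^0_\m(N(\A))_0=\PR_{\ell+1}(\A)$.

\begin{thm}\label{thm:jacobian}
The module $J_\A^{\sat}/J_\A$ vanishes above degree $2n-\ell-3$, and
\[
(J_\A^{\sat}/J_\A)_{2n-\ell-3}\cong Z^{\mathrm{top}}(\A).
\]
Suppose moreover that $w=\dim(J_\A^{\sat}/J_\A)_{n-1}$ is positive. Then:
\begin{enumerate}
\item $\dim(J_\A^{\sat}/J_\A)_{2n-\ell-3}\ge\binom{w+\ell-2}{\ell-1}$;
\item $(J_\A^{\sat}/J_\A)_{2n-\ell-3}=S_{n-\ell-2}\cdot f$ for every non-zero $f\in(J_\A^{\sat}/J_\A)_{n-1}$;
\item $(J_\A^{\sat}/J_\A)_d\ne0$ if and only if $n-1\le d\le2n-\ell-3$.
\end{enumerate}
\end{thm}
\begin{proof}
Since $r\ge3$, the sequence~\eqref{eq:N} gives $H^0_\m(N(\A))\cong H^2_\m(D(\A))\cong H^2_\m(D_0(\A))$. With~\eqref{eq:D0} and~\eqref{eq:satN} we obtain
\[
(J_\A^{\sat}/J_\A)_d\cong H^2_\m(\bO^{\ell-1}(\A))_{d-2n+\ell+1}.
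\]
The first assertion now follows from Lemma~\ref{lem:minus2}. Part (1) follows from~\eqref{eq:sym} and Lemma~\ref{lem:dual}.

For (2), let $\lambda=\sum\lambda_jy_j\in\PR_{\ell+1}(\A)$ correspond to $f$. Let $\widetilde\A$ be the arrangement defined by the forms $\widetilde\alpha_j=\alpha_j+\lambda_jt$ in $S[t]$. Its relation space is the hyperplane $\ker\lambda\subset\cR$, so it is essential in $\bbP^{\ell+1}$. Put $\widetilde N=N(\widetilde\A)$. Then $\widetilde N/t\widetilde N=N(\A)/S\lambda$. If $n=\ell+2$, then $\widetilde N=0$. Otherwise Corollary~\ref{cor:derivations} and~\eqref{eq:N}, applied to $\widetilde\A$, give $\reg(\widetilde N)\le n-\ell-3$.

We claim that the kernel of $t$ on $\widetilde N$ has finite length. Let $\fq$ be a prime of $S[t]$ containing $t$, other than the homogeneous maximal ideal, and put $B=\{j:\widetilde\alpha_j\in\fq\}$. The forms $\alpha_j$ with $j\in B$ lie in $\fq$, so they have rank at most $\ell$. Hence all circuits in $B$ have at most $\ell+1$ elements, and $\lambda$ vanishes on $\cR_B$. This means that $t$ is not in the span of the $\widetilde\alpha_j$ with $j\in B$. By the first description of $N$, the module $\widetilde N_\fq$ is a localization of a module extended from the subring $\kk[\widetilde\alpha_j:j\in B]$. So $t$ is a non-zero-divisor on $\widetilde N_\fq$, which proves the claim.

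Reduction by a linear form whose kernel has finite length does not increase regularity \cite[Proposition~20.20]{Eis95}. Thus $H^0_\m(N(\A)/S\lambda)$ vanishes in degree $n-\ell-2$. Hence $H^0_\m(N(\A))_{n-\ell-2}\subseteq S\lambda$, which is (2).

By (1) and (2), $S_af\ne0$ for $0\le a\le n-\ell-2$. Since $N(\A)$ vanishes in negative degrees, this proves (3).
\end{proof}

Now let $\kk=\C$, and let $\cD$ be the Weyl algebra of $V$. The \emph{Bernstein--Sato polynomial} $b_Q(s)$ is the minimal polynomial of $s$ acting on $\cD[s]Q^s/\cD[s]Q^{s+1}$. We use three known results.
\begin{enumerate}
\item[(S)] All roots of $b_Q$ lie in the interval $(-2+1/n,0)$ \cite[Theorem~1]{Sai16}.
\item[(K)] If $b_Q(a-k)\ne0$ for all integers $k\ge1$, then $\cD Q^a=S[1/Q]Q^a$, and this module is the quotient of $\cD[s]Q^s$ by $s-a$ \cite[Section~6]{Kas76}.
\item[(B)] Give the hyperplanes of a central arrangement weights $\mu_j\in\C$. Suppose that for each non-empty flat $X$, the sum $\sum_{j\in X}\mu_j$ is not an integer $\ge\min\{2,\rank X\}$. Then $\Omega(\A)\subset\Omega_S[1/Q]$ is a quasi-isomorphism for the differential $d+\sum\mu_j\omega_j\wedge$. Also $\prod\alpha_j^{\mu_j-1}$ generates $\mathcal O^{\mathrm{an}}[1/Q]\prod\alpha_j^{\mu_j}$ over the sheaf of analytic differential operators \cite[Theorems~1.3 and~1.8]{BathLCT}.
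\end{enumerate}
The hypothesis of (B) holds if the weights are real, each is less than $1$, and every sum of distinct weights is less than $2$. In the next proof we detect a root through pole orders in top cohomology, as in~\cite{Sai07}, and use the local cohomology spectral sequence of~\cite{CNM96,BathLCT}. The new input is Lemma~\ref{lem:minus2}.

\begin{thm}\label{thm:BS}
Let $\A\subset\bbP^\ell$ be an essential complex arrangement with $\ell\ge2$. Then $-2+2/n$ is a root of $b_Q(s)$ if and only if $Z^{\mathrm{top}}(\A)\ne0$, that is, if and only if $(J_\A^{\sat}/J_\A)_{2n-\ell-3}\ne0$.
\end{thm}
\begin{proof}
Put $a=-2+2/n$, $\cM=S[1/Q]Q^a$, and $\cN=\cM/\cD Q^{a+1}$. By (S) and (K), $\cN$ is the cokernel of $s-a$ on $\cD[s]Q^s/\cD[s]Q^{s+1}$. So $b_Q(a)=0$ if and only if $\cN\ne0$.

Fewer than $n$ hyperplanes pass through any point $x\ne0$, and $n\ge3$. So (B) applies to those hyperplanes with all weights equal to $2/n$. The other factors of $Q$ are units near $x$, and hence $\cN$ vanishes near $x$. Thus $\cN$ is supported at the origin. By Kashiwara's equivalence it is a direct sum of copies of $\C[\partial_0,\dots,\partial_\ell]$. The number of copies is the dimension of
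\[
\cN\Big/\sum_k\partial_k\cN=\cM\Big/\Big(\sum_k\partial_k\cM+SQ^{a+1}\Big).
\]
Let $\nabla=d+\frac2n\sum\omega_j\wedge$, and let $K$ be the complex $\Omega_S[1/Q]/\Omega(\A)$ with differential $\nabla$. Identify $g\,dx_0\wedge\dots\wedge dx_\ell$ with $gQ^{a+2}$. Then the image of $\nabla$ in top degree is $\sum\partial_k\cM$, and $\Omega^r(\A)$ is $SQ^{a+1}$. So the displayed space is $H^r(K)$. It remains to show that $H^r(K)\cong Z^{\mathrm{top}}(\A)$.

Number the forms so that $\alpha_1,\dots,\alpha_r$ is a basis of $V^*$, and let $\check C$ denote the extended \v{C}ech complex on this basis. Let $g$ be a non-empty product of distinct basis elements, and let $m\ge1$. The complex $(g^{-m}\Omega(\A),\nabla)$ is isomorphic to $\Omega(\A)$ with weight $2/n-m$ on the factors of $g$ and weight $2/n$ elsewhere. By (B), its inclusion in $\Omega_S[1/Q]$ is a quasi-isomorphism. Taking the union over $m$ shows that $K[1/g]$ is acyclic. Hence the total complex $\check C(K)$ is quasi-isomorphic to $K$. Since $\check C(\Omega_S[1/Q])$ is acyclic,
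\[
H^r(K)\cong H^{r+1}\big(\check C(\Omega(\A))\big).
\]

On forms of degree $e$, the operator $\nabla\iota+\iota\nabla$ is multiplication by $e+2$. So only degree $-2$ contributes to $H^r(K)$. In that degree, $\check C(\Omega(\A))$ has a spectral sequence with $E_1^{p,q}=H^q_\m(\Omega^p(\A))_{-2}$ and $d_1=\nabla$. By~\eqref{eq:split} and Lemma~\ref{lem:minus2}, the only terms that can be non-zero are $E_1^{r-2,2}$ and $E_1^{r-1,2}$. Both are isomorphic to $Z^{\mathrm{top}}(\A)$, and $\iota$ maps the second isomorphically onto the first.

For $z\in E_1^{r-2,2}$ we have $\iota z\in E_1^{r-3,2}=0$. Hence $\iota\nabla z=-\nabla\iota z=0$, and so $\nabla z=0$. The spectral sequence therefore degenerates, and $H^r(K)\cong E_1^{r-1,2}\cong Z^{\mathrm{top}}(\A)$.
\end{proof}

\section{Ziegler's pair in higher dimensions}\label{sec:examples}

In this section we work over $\C$ and compare four conditions which coincide for lines by~\cite{DST,BathBS}.

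\begin{cor}\label{cor:chain}
Let $\A\subset\bbP^\ell$ be irreducible and essential, with $\ell\ge2$. Each of the following conditions implies the next:
\begin{enumerate}
\item $\A$ has a non-trivial weak perspective representation up to rank $\ell+1$;
\item $-2+2/n$ is a root of $b_Q(s)$;
\item $\reg(D_0(\A))=n-\ell$;
\item $\A$ is not formal.
\end{enumerate}
\end{cor}
\begin{proof}
Condition (2) says that $\cP^{\ell-1,\ell-1}(\A)\ne0$, and (3) says that $\cP^{\ell-1}(\A)\ne0$. Now use~\eqref{eq:sym} and Corollary~\ref{cor:formal}.
\end{proof}

When $\ell=2$, conditions (1) and (4) are the same. When $\ell\ge3$, none of the implications can be reversed. The next proposition shows this for the first and the last. It also shows that no criterion for (2) or (3) can be given in terms of the matroid and the numbers $\dim\PR_k$.

\begin{prop}\label{prop:pair}
For every $\ell\ge3$ there are two irreducible essential arrangements of $\ell+7$ hyperplanes in $\bbP^\ell$ with the same matroid, both of which satisfy
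\[
\dim\PR_3=2,\qquad\dim\PR_k=1\ \text{ for }4\le k\le\ell,\qquad\PR_{\ell+1}=0,
\]
such that conditions \textup{(2)} and \textup{(3)} of Corollary~\ref{cor:chain} hold for one and fail for the other.
\end{prop}
\begin{proof}
Each member of Ziegler's pair consists of nine lines $\alpha_1,\dots,\alpha_9$, indexed by the edges of $K_{3,3}$. Its circuits of size three are the six vertex stars, and its other circuits have size four. One member is formal and the other is not \cite[Example~2.2]{Yuz93}; equations are given in \cite[Example~7.6]{DST}. Since $\dim\cR=6$, formality means that the six star relations are independent. Any five of them are always independent, because each edge lies in exactly two stars and $K_{3,3}$ is connected.

Let $u$ and $v$ be the endpoints of edge $9$. In each member, replace $\alpha_9$ by the $\ell-1$ forms
\[
z_1,\quad\dots,\quad z_{\ell-2},\quad\alpha_9-z_1-\dots-z_{\ell-2},
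\]
where the $z_k$ are new variables. This series extension does not change $\cR$. The circuits inside $[8]$ are unchanged, and in the other circuits the index $9$ is replaced by all the new indices. So the two new arrangements are essential and have the same connected matroid. Their circuits are
\begin{itemize}
\item four stars of size three and some circuits of size four, all inside $[8]$;
\item the enlarged stars $C_u$ and $C_v$, of size $\ell+1$;
\item circuits of size $\ell+2$.
\end{itemize}

Let $\cR'$ be the quotient of $\cR$ by the four star relations inside $[8]$. It has dimension two. The space $\cR_{[8]}=\ker y_9$ has dimension five, so its image in $\cR'$ is a line. This line is spanned by the class $\sigma$ of the relation on some circuit of size four. Normalize the relations $\rho_u,\rho_v$ on $C_u,C_v$ so that $y_9=1$. Then $\sigma$ and $\rho_u$ form a basis of $\cR'$, and the stated dimensions of the spaces $\PR_k$ follow.

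Suppose the original line arrangement is not formal. Choose $0\ne\lambda\in\cR^*$ vanishing on all six star relations. The polynomial $\lambda\,y_9^{\ell-2}$ lies in $\fp_C^{\ell-1}$ for the four small stars, in $\fp_C^{\ell-2}$ for the other circuits inside $[8]$, and in $\fp_{C_u}\cap\fp_{C_v}$. So it is a non-zero element of $\cP^{\ell-1,\ell-1}$, and (2) and (3) hold.

Suppose the original line arrangement is formal. Then $\rho_v-\rho_u$ is non-zero in $\cR'$, and we may scale $\sigma$ to equal it. The four small stars form a connected cover of $[8]$, so $Z$ is a quotient of $\bigwedge E'\otimes\Sym\cR'$, where $E'=\bE/\bE_{[8]}$. Both $\bE_{C_u}$ and $\bE_{C_v}$ surject onto $E'$. Hence in $Z$ we have
\[
\sigma^2=0,\qquad\textstyle\big(\bigwedge^{\ell-1-i}E'\big)\rho_u^i=\big(\bigwedge^{\ell-1-i}E'\big)\rho_v^i=0\quad(0\le i\le\ell-1).
\]
Modulo $\sigma^2$, the space $\Sym^i\cR'$ is spanned by $\rho_u^i$ and $\rho_v^i\equiv\rho_u^i+i\rho_u^{i-1}\sigma$. Thus $Z^{\ell-1}=0$, and (2) and (3) both fail.
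\end{proof}

The remaining implication is strict because of the exterior variables.

\begin{exm}
Let $\A\subset\bbP^\ell$ be the essential graphic arrangement of $K_{2,\ell}$, with $\ell\ge3$ and $n=2\ell$. The graph is a union of $\ell$ paths of length two, and the circuits are the unions of two paths. Let $\eta_a$ be the sum of the two variables $\xi_j$ on path $a$. Since $\sum\eta_a=0$, the non-zero product $\eta_1\cdots\eta_{\ell-1}$ equals $\pm\prod_{b\ne a}\eta_b$ for every $a$. So it lies in $\fp_C^{\ell-2}$ for every circuit $C$, and $\reg(D_0(\A))=n-\ell$.

On the other hand, $\cR$ is isomorphic to the space of vectors in $\C^\ell$ with coordinate sum zero, and the $\rho_C$ are the differences of standard basis vectors. Their squares span $\Sym^2\cR$, so $Z^{\mathrm{top}}(\A)=0$. Thus $-2+2/n$ is not a root of $b_Q(s)$.
\end{exm}

\section{Concluding Remarks and Questions}

Our results describe the boundary of the Betti table, and they leave its interior open. In particular, Corollary~\ref{cor:formal} lowers the regularity bound by one for irreducible formal arrangements, but we do not claim that the new bound is sharp.

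\begin{ques}
For $\ell\ge3$, what is the largest value of $\reg(D_0(\A))$ among irreducible formal arrangements of $n$ hyperplanes in $\bbP^\ell$?
\end{ques}

The two extreme degrees of $J_\A^{\sat}/J_\A$ are now described by linear functions on $\cR$ and by polynomials of degree $\ell-1$ on $\cR$. Theorem~\ref{thm:jacobian}(3) gives non-vanishing in between when the lowest piece is non-zero, but it does not give dimensions.

\begin{ques}
Are the intermediate degrees of $J_\A^{\sat}/J_\A$ also described by vanishing conditions indexed by circuits? Do such conditions decide whether $-2+k/n$ is a root of $b_Q(s)$ for $k\ge3$?
\end{ques}

\end{document}
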